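\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[Picard numbers of reductions of $K3$ surfaces]{Picard numbers of
reductions of $K3$ surfaces and the average characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charles on the smallest Picard number
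among the reductions of a $K3$ surface over a number field. It uses neither the
Mumford-Tate conjecture nor the classification of Hodge groups of $K3$
surfaces. Instead, the jump of the Picard number is shown to be the order of
vanishing at $1$ of an average characteristic polynomial, whose coefficients
are given by Faltings' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective $K3$ surface over a number field $k\subset\C$, with
geometric Picard number $\rho$. For a finite place $\p$ of good reduction,
write $X_\p$ for the reduction of $X$ and $\rho_\p$ for its geometric Picard
number. N\'eron-Severi groups inject under specialization, so that
$\rho_\p\geq\rho$.

\begin{question}
How small can $\rho_\p-\rho$ be, and how often is the minimum attained?
\end{question}

This matters for explicit computations, since reduction is the usual way of
bounding $\rho$ from above, as in the method of van Luijk \cite{vL07}. The
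answer was found by Charles \cite{Ch14}, and it depends on Hodge theory. Let
$T$ be the orthogonal complement of the divisor classes in
$H^2(X_\C,\Q(1))$, and let $E$ be the endomorphism algebra of the Hodge
structure $T$. It is a field, either totally real or CM \cite{Za83}. Put
$$
\eta=\begin{cases}
[E:\Q] & \text{if $E$ is totally real and $\dim_E T$ is odd,}\\
0 & \text{if $E$ is CM or $\dim_E T$ is even.}
\end{cases}
$$
The two cases of \cite[Theorem 1]{Ch14} can then be stated together.

\begin{thm}[Charles]\label{main}
With this notation, the following statements hold.
\begin{enumerate}
\item If $\p$ is a place of good reduction and $X_\p$ satisfies the Tate
conjecture, then $\rho_\p\geq\rho+\eta$.
\item Over a suitable finite extension of $k$, the places of good reduction
with $\rho_\p=\rho+\eta$ have density $1$. In particular, $k$ itself has
infinitely many such places.
\end{enumerate}
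\end{thm}

Charles observed that the jump is governed by the multiplicity of the zero
weight of the $\ell$-adic monodromy group. He computes it by determining that
group, through two theorems: the Mumford-Tate conjecture for $K3$ surfaces,
due to Tankeev \cite{Ta90}, \cite{Ta95}, and Zarhin's classification of their
Mumford-Tate groups \cite{Za83}. The recent refinement of Theorem \ref{main}
by Huang \cite{Hu26} rests on the same two results. The Mumford-Tate
conjecture was also treated by Andr\'e \cite{An96} and Moonen \cite{Mo17}.
Its proof starts from the Kuga-Satake construction and Faltings' theorem, but
needs substantially more; Moonen, for instance, uses Pink's theorem on weak
Hodge cocharacters \cite{Pi98} and an $\ell$-adic version of Zarhin's
classification.

\bigskip

The purpose of this paper is to show that the monodromy group need not be
determined at all. For a connected reductive subgroup $G$ of a complex
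orthogonal group $O(V)$, with maximal compact subgroup $K$, consider
$$
P_G(t)=\sum_i(-t)^i\dim\big(\ext{i}V\big)^G=\int_K\det(1-tg)\,dg.
$$
The integrand is positive for $0\leq t<1$, so no cancellation can occur at
$t=1$. It follows that \emph{the order of vanishing of $P_G$ at $t=1$ is the
multiplicity of the zero weight in $V$}. Now exterior powers are exactly what
a Clifford algebra is made of. Faltings' theorem for the Kuga-Satake variety
therefore says at once that the monodromy group and the Mumford-Tate group
have the same polynomial. For the Mumford-Tate group, the zero weight is
controlled by a single root space.

Beyond standard facts on reductive groups and Hodge structures, we use the
Kuga-Satake construction, Faltings' theorem, the Weil conjectures and
Chebotarev's theorem. When $\eta>0$, part (2) also needs the Tate conjecture
for ordinary $K3$ surfaces and the trace criterion for ordinarity. All of
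these already enter the original proof, directly or through the results it
quotes.

\bigskip

Several of the ideas below are borrowed. The final passage from the monodromy
group to Picard numbers is that of \cite{Ch14}. The comparison of invariants
through the Clifford algebra is a standard consequence of \cite{De72} and
\cite{Fa83}, compare \cite{An96}. The use of the Hodge line as a highest
weight line is in the spirit of \cite{Za83}. The trace argument producing
ordinary places goes back to Ogus, see \cite{JR01}, \cite{BZ09}, and we use it
in the form given by Sawin \cite{Sa16}. The integral formula for $P_G$ is
classical. For the adjoint representation, the statement on its order of
vanishing is the relation, going back to Cartan and Hopf, between the rank of
a compact Lie group and its Poincar\'e polynomial. Averages of coefficients of
characteristic polynomials are related to N\'eron-Severi groups of abelian
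varieties in \cite{CFS19}. What we have not found in the literature is the use
of this order of vanishing in place of the Mumford-Tate conjecture.

We do not return to the algorithmic application in \cite{Ch14}, for which an
unconditional replacement is given in \cite{PTvL15}.

\bigskip

Section 2 compares the invariants of the two groups and computes the zero
weight of the Mumford-Tate group. Section 3 contains the averaging argument
and the proof of Theorem \ref{main}.

\section{Monodromy groups and Mumford-Tate groups of $K3$ surfaces}

\subsection{The two groups}

Let $n=\dim_\Q T$, let $V=T\otimes\C$, and let $\psi$ be the nondegenerate
symmetric form given by cup-product. The Hodge structure $T$ is polarizable of
weight $0$, and
$$V=V^{1,-1}\oplus V^{0,0}\oplus V^{-1,1},\qquad
V^{1,-1}=\C\omega,\quad V^{-1,1}=\C\overline\omega,\quad
\psi(\omega,\overline\omega)\neq0.$$
Let $\mu:\mathbb G_m\ra SO(V)$ be the cocharacter acting with weight $j$ on
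$V^{j,-j}$. The Mumford-Tate group $M$ is the smallest algebraic subgroup of
$SO(T)$, defined over $\Q$, through which $\mu$ factors. It is connected and
reductive, and its invariants in any tensor construction on $T$ are the Hodge
classes \cite[I.3]{DMOS82}. In particular, $\End_M(T)=E$.

Let $\ell$ be any prime and let $\Gamma$ be the absolute Galois group of $k$.
A subscript $\ell$ on a vector space denotes extension of scalars to
$\Q_\ell$. The comparison theorem gives a $\Gamma$-stable decomposition
\begin{equation}\label{dec}
H^2(X_{\overline k},\Q_\ell(1))=
\big(NS(X_{\overline k})\otimes\Q_\ell\big)\oplus T_\ell .
\end{equation}
The group $\Gamma$ acts on $NS(X_{\overline k})$ through a finite quotient,
and on $T_\ell$ by isometries. Let $G_\ell$ be the identity component of the
Zariski closure of its image in $O(T_\ell)$. A finite extension of $k$ does
not change $G_\ell$, and after a suitable one the Zariski closure is equal to
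$G_\ell$. We fix an embedding $\Q_\ell\subset\C$, so that $G_{\ell,\C}$ and
$M_\C$ are both subgroups of $O(V)$.

\begin{df}
For a connected reductive subgroup $G\subset O(V)$ with maximal torus $S$,
set
$$z(G)=\dim V^S,\qquad P_G(t)=\sum_{i=0}^n(-t)^i\dim\big(\ext{i}V\big)^G.$$
\end{df}

Since maximal tori are conjugate, $z(G)$ does not depend on $S$.

\subsection{Invariants in exterior powers}

Let $L\subset H^2(X_\C,\Q(1))$ be the orthogonal complement of an ample class
of $X$. It has dimension $21$ and contains $T$. Write $C^+(L)$ for its even
Clifford algebra. We quote the following two theorems.

\begin{thm}[Kuga-Satake, Deligne; see {\cite[\S6]{De72}, \cite{An96}}]
\label{KS}
After a finite extension of $k$, there are an abelian variety $A$ over $k$ and
an injective morphism of Hodge structures
$$C^+(L)\ra\End\big(H^1(A_\C,\Q)\big)$$
that is $\Gamma$-equivariant after tensoring with $\Q_\ell$.
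\end{thm}

\begin{thm}[Faltings, \cite{Fa83}]\label{Fal}
If $A$ is an abelian variety over $k$, the representation of $\Gamma$ on
$H^1(A_{\overline k},\Q_\ell)$ is semisimple, and its commutant is spanned
over $\Q_\ell$ by the endomorphisms of $A$.
\end{thm}

\begin{cor}\label{inv}
The group $G_\ell$ is reductive, and $P_{G_{\ell,\C}}=P_{M_\C}$.
\end{cor}

\begin{proof}
Take $A$ as in Theorem \ref{KS} and put $W=H^1(A_\C,\Q)$. Enlarging $k$, we
may assume that all endomorphisms of $A_\C$ are defined over $k$, that
$\Gamma$ acts on $L_\ell$ with determinant $1$, and that its image in
$O(T_\ell)$ has Zariski closure $G_\ell$. The space $D$ of Hodge classes in
$\End(W)$ is spanned by the endomorphisms of $A$, so Theorem \ref{Fal} gives
$\End(W_\ell)^\Gamma=D_\ell$.

As representations of $SO(L)$ over $\Q$, we have
$$C^+(L)\simeq\bigoplus_{i\text{ even}}\ext{i}L
\qquad\text{and}\qquad \ext{i}L\simeq\ext{21-i}L.$$
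Thus every $\ext{i}L$, with $i$ even or odd, embeds equivariantly in $C^+(L)$.
Both the Hodge cocharacter and $\Gamma$ act through $SO(L)$. We therefore
obtain, for each $i$, an injective morphism of Hodge structures
$u:\ext{i}T\ra\End(W)$ such that $u_\ell$ is $\Gamma$-equivariant. Then
$$\big(\ext{i}T_\ell\big)^{G_\ell}=u_\ell^{-1}(D_\ell)
=u^{-1}(D)\otimes\Q_\ell=\big(\ext{i}T\big)^M\otimes\Q_\ell,$$
which gives the equality of polynomials.

In characteristic zero, tensor products of semisimple representations are
semisimple. Hence $\End(W_\ell)$ is semisimple, and so is its
subrepresentation $T_\ell$. Having a faithful semisimple representation,
$G_\ell$ is reductive.
\end{proof}

\subsection{The zero weight of the Mumford-Tate group}

\begin{prop}\label{hodge}
We have $z(M_\C)=\eta$, and $\eta<n$.
\end{prop}

\begin{proof}
Decompose $V=\bigoplus_\sigma V_\sigma$ according to the embeddings
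$\sigma:E\ra\C$. Each $V_\sigma$ has dimension $\dim_ET$, and it is
irreducible under $M_\C$, because $M_\C$ is reductive with commutant
$E\otimes\C$. The group $M$ has a maximal torus defined over $\Q$, whose fixed
space in $T$ is an $E$-vector space, say of dimension $a$. By conjugacy,
$\dim V_\sigma^S=a$ for every $\sigma$ and every maximal torus $S$ of $M_\C$.
Thus $z(M_\C)=a[E:\Q]$, and we have to compute $a$.

Choose $S$ containing the image of $\mu$. It preserves the Hodge
decomposition, so it acts on $\omega$ through a weight $\lambda\neq0$. In
particular $z(M_\C)<n$. The weight space of $-\lambda$ in $V$ is
$\C\overline\omega$. Let $\sigma$ be the embedding through which $E$ acts on
$\omega$, so that $\omega\in V_\sigma$ and
$\overline\omega\in V_{\overline\sigma}$.

Grade the Lie algebra $\m$ of $M_\C$ by the weights of $\mu$. As $\C\omega$
is the part of highest degree of $V$, it is preserved by $\m^{\geq0}$. By
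irreducibility and the Poincar\'e-Birkhoff-Witt theorem,
$V_\sigma=U(\m^{<0})\,\omega$. Since $\omega$ has degree $1$, the part of
degree $0$ of $V_\sigma$ is $\m^{-1}\omega$. Taking $S$-invariants, we find
$$V_\sigma^S=\m_{-\lambda}\,\omega,$$
where $\m_{-\lambda}$ is the weight space of $-\lambda$ in $\m$. Root spaces
are lines. Hence $a\leq1$, and $a=0$ unless $\lambda$ is a root.

If $E$ is CM, then $\overline\sigma\neq\sigma$, so $\lambda$ is a weight of
$V_\sigma$ and $-\lambda$ is not. The weights of $V_\sigma$ are stable under
the Weyl group, and the reflection in a root sends that root to its opposite.
So $\lambda$ is not a root, and $a=0$.

If $E$ is totally real, then $V_\sigma$ contains both $\omega$ and
$\overline\omega$. The restriction of $\psi$ to $V_\sigma$ is then nonzero,
hence nondegenerate. Opposite weights of $V_\sigma$ thus have the same
multiplicity, and $a\equiv\dim_ET\pmod 2$. Together with $a\leq 1$, this
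gives $a[E:\Q]=\eta$.
\end{proof}

\section{Picard numbers of reductions}

We begin with the averaging argument, which holds for any complex vector space
$V$ with a nondegenerate symmetric form.

\begin{prop}\label{average}
Let $G\subset O(V)$ be connected and reductive, and let $z=z(G)$.
\begin{enumerate}
\item Every $g\in G$ satisfies $\dim\ker(g-1)\geq z$.
\item The polynomial $P_G$ vanishes to order exactly $z$ at $t=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality in (1) is a Zariski-closed condition on $g$. It holds on the
union of the maximal tori, which is dense in $G$. This proves (1), and allows
us to write
\begin{equation}\label{defq}
\det(1-tg)=(1-t)^z\,q_g(t),
\end{equation}
where $q_g$ is a polynomial whose coefficients are regular functions of
$g\in G$. We have $q_g(1)\neq0$ exactly when the eigenvalue $1$ of $g$ has
multiplicity $z$. This is the case for a general element of a maximal torus.

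Let $K$ be a maximal compact subgroup of $G$, with Haar measure of mass $1$.
It is Zariski-dense in $G$, so the average over $K$ of the trace on
$\ext{i}V$ is $\dim(\ext{i}V)^G$. Therefore
$$P_G(t)=\int_K\det(1-tg)\,dg=(1-t)^z\int_Kq_g(t)\,dg.$$
The eigenvalues of an element $g\in K$ lie on the unit circle. As $g$ is
orthogonal, they are stable, with multiplicities, under
$\alpha\mapsto\alpha^{-1}=\overline\alpha$. For $0\leq t<1$, the number
$\det(1-tg)$ is thus a product of positive factors $1\pm t$ and
$|1-t\alpha|^2$. Letting $t$ tend to $1$ in \eqref{defq}, we get
$q_g(1)\geq0$. By Zariski-density, the continuous function $g\mapsto q_g(1)$
is not identically zero on $K$. Its integral is therefore positive, which
proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{inv} and Propositions \ref{hodge} and \ref{average}, for
every prime $\ell$ we have
\begin{equation}\label{key}
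z(G_{\ell,\C})=\operatorname{ord}_{t=1}P_{G_{\ell,\C}}
=\operatorname{ord}_{t=1}P_{M_\C}=z(M_\C)=\eta.
\end{equation}

Let $\p$ be a place of good reduction and $\ell$ a prime not divisible by
$\p$. Smooth and proper base change identifies \eqref{dec} with the cohomology
of the geometric special fiber. Let $F_\p$ be the geometric Frobenius acting
on $T_\ell$, and let $\tau_\p$ be the dimension of the space of vectors of
$T_\ell$ fixed by some positive power of $F_\p$. Every divisor on the
geometric special fiber is defined over a finite field, so
\begin{equation}\label{bound}
\rho\leq\rho_\p\leq\rho+\tau_\p .
\end{equation}
The Tate conjecture for $X_\p$, understood over all finite extensions of the
residue field, says that the second inequality is an equality. Some positive
power of $F_\p$ lies in $G_\ell$, so $\tau_\p\geq\eta$ by \eqref{key} and
Proposition \ref{average}(1). This proves part (1).

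\bigskip

For part (2), fix $\ell$ and enlarge $k$ so that the image $\Gamma_\ell$ of
$\Gamma$ in $O(T_\ell)$ has Zariski closure $G_\ell$. Let $N>0$ be divisible
by the order of every root of unity of degree at most $22$ over $\Q$. With the
notation of \eqref{defq}, consider the regular class function
$$f(g)=q_{g^N}(1)\prod_{j=-n}^{n}(\tr g-j)$$
on $G_\ell$. None of its factors vanishes identically on a maximal torus of
$G_{\ell,\C}$. Indeed, $g\mapsto g^N$ is surjective on the torus, and the
trace is nonconstant on it because $\eta<n$. Since $G_\ell$ is connected,
$f\neq0$.

Every nonempty open subset of the compact $\ell$-adic Lie group $\Gamma_\ell$
contains a coset of a subgroup of finite index, and is therefore Zariski-dense
in $G_\ell$. So the analytic function $f$ vanishes on no such subset, and its
zero set in $\Gamma_\ell$ is closed and of Haar measure zero. By Chebotarev's
theorem \cite[I.2.2]{Se68}, we have $f(F_\p)\neq0$ for a set of places of
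density $1$. We keep only those that are of good reduction, prime to $\ell$
and of residue degree $1$; they still have density $1$. Let $\p$ be one of
them, with residue field $\mathbb F_p$.

By the Weil conjectures \cite{De74}, the characteristic polynomial of
Frobenius on \eqref{dec} has rational coefficients, and its $22$ roots have
absolute value $1$. Any root of unity among the eigenvalues of $F_\p$ thus has
order dividing $N$. As $f(F_\p)\neq0$, the eigenvalue $1$ of $F_\p^N$ has
multiplicity $\eta$. Hence $\tau_\p\leq\eta$, and \eqref{bound} gives
$\rho_\p\leq\rho+\eta$. If $\eta=0$, equality follows.

If $\eta>0$, equality follows from part (1) once we know that $X_\p$ satisfies
the Tate conjecture. The trace of Frobenius on the untwisted second cohomology
group of $X_\p$ is the integer $p(b+\tr F_\p)$, where $b\in\Z$ is the trace on
$NS(X_{\overline k})$. If it were divisible by $p$, then $\tr F_\p$ would be
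an integer of absolute value at most $n$, contradicting $f(F_\p)\neq0$. A $K3$
surface over a finite field of characteristic $p$ for which this trace is
prime to $p$ is ordinary \cite[Lemma 1.4]{BZ09}, and ordinary $K3$ surfaces
over finite fields satisfy the Tate conjecture \cite{Ny83}. So
$\rho_\p=\rho+\eta$ in this case too.

Finally, the places just found lie above infinitely many places of good
reduction of the original field, and geometric Picard numbers are not affected
by the extension.
\end{proof}

\begin{rk}
The polynomial $P_G$ does not determine $G$, even among irreducible subgroups
of a given orthogonal group. For example, $SO(5)$ and its subgroup $SO(3)$,
acting through the irreducible representation of dimension $5$, both give
$1-t^5$. A proof of the Mumford-Tate conjecture has to rule out such
subgroups. Proposition \ref{average} shows that, for Theorem \ref{main}, there
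is no need to do so.
\end{rk}

\end{document}
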